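# Absorption probability of the de Sitter horizon for massless fields with spin around a rotating black hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suzuki and Takasugi found that the absorption of massless fields by a de Sitter horizon involves a factor $\Delta_l$ that depends on angular momentum and statistics but not on spin. Their derivation was not rigorous, and empty de Sitter space has no well-defined absorption probability. We place a rotating black hole of mass $M$ in a de Sitter space of radius $L\gg M$. We prove that the absorption probability is then the flat-space one multiplied by $\Delta_l$ and by a ratio of two thermal factors. These multipliers depend neither on the spin of the field nor on the rotation of the hole. The formula holds for every spin, every $l>0$ and all real frequencies, including superradiant ones. Its relative error is $O((M/L)^2\ln(L/M))$ uniformly in the frequency, and this order cannot be improved.

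---

The radiation emitted by a black hole [1] or by a cosmological horizon [2] is determined by a temperature and a set of absorption probabilities. Suzuki and Takasugi [3] solved the radial equations for massless fields with spin in de Sitter space by hypergeometric functions. Using a continuation in $l$ that they could not justify, they arrived at the probability $4\Delta_l/(1+\Delta_l)^2$, where $\Delta_l=\Delta_l(L\omega)$ and

$$
\Delta_l(A)=\prod_{n=1}^{l}\Big(1+\frac{n^2}{A^2}\Big)\ \ \text{(bosons)},\qquad 
\Delta_l(A)=\prod_{n=1}^{l+1/2}\Big(1+\frac{(n-\frac12)^2}{A^2}\Big)\ \ \text{(fermions)}. \tag{1}
$$

Later authors pointed out that a regular wave in empty de Sitter space carries no net flux, so that no such coefficient is defined there [4]. The problem is well posed once a black hole sits at the centre. For Kerr–de Sitter space the probability has been expressed exactly through infinite series [5], Heun functions [6] and monodromy data [7], all of which remain to be evaluated. Closed expressions have been found by low-frequency matching, in particular for scalar [8] and Dirac [9] fields around nonrotating holes.

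In this letter we prove that the spin independence found in Ref. [3] survives in a different form. The absorption probability $T$ and its flat-space value $T_0$ satisfy $T=\Delta_l(L\omega)\,T_0\,[1+O(M/L)]$ uniformly in $\omega$. We also determine the $O(M/L)$ term, and the full statement is Eq. (34). The method is to move the radial equation to the imaginary axis, where its solutions do not oscillate and can be compared with the Kerr solutions by elementary inequalities.

The Kerr–de Sitter metric with $\Lambda=3/L^2$ is

$$
ds^2=\frac{\Delta_r}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2-\frac{\Sigma}{\Delta_r}dr^2-\frac{\Sigma}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,
$$

where

$$
\Delta_r=(r^2+a^2)\Big(1-\frac{r^2}{L^2}\Big)-2Mr,\quad \Delta_\theta=1+\frac{a^2\cos^2\theta}{L^2},\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Xi=1+\frac{a^2}{L^2}.
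$$

We fix a spin $s\in\{0,\frac12,1,\dots\}$ and an angular momentum $l>0$, with $l-s$ and $l-|m|$ nonnegative integers, and put $\sigma=(-1)^{2s}$. We assume that $|a|\le\chi M$ for a fixed $\chi<1$ and that $\epsilon=M/L$ is small. All constants depend only on $l$ and $\chi$. During the derivation we set $M=1$.

The three largest zeros of $\Delta_r$ are $r_-<r_+<r_c$. We measure the frequency in the frame that rotates with the de Sitter horizon. The modes are thus proportional to $e^{-i(\omega+m\Omega_c)t+im\varphi}$ with $\Omega_c=\Xi a/(r_c^2+a^2)$. For $\Phi=\Delta_r^{s/2}R_s$ and $v=\cos\theta$, the Teukolsky equations [10, 5] read

$$
(\Delta_r\Phi')'+\Big[\frac{(K-\frac{is}2\Delta_r')^2}{\Delta_r}+2isK'+\frac{2s^2+1}{6}\Delta_r''-\mu\Big]\Phi=0, \tag{2}
$$

$$
-(GZ')'+\Big[\frac{(k+\frac s2G')^2}{G}-2sk'-\frac{2s^2+1}{6}G''\Big]Z=\mu Z. \tag{3}
$$

Here

$$
K=(\omega+m\Omega_c)(r^2+a^2)-\Xi am,\qquad k=a(\omega+m\Omega_c)(1-v^2)-\Xi m,\qquad G=(1-v^2)\Delta_\theta .
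$$

The eigenvalue $\mu$ is the one that equals $l(l+1)+(1-s^2)/3$ at $a=0$. The substitution $(\omega,m)\to(-\omega,-m)$ conjugates Eq. (2), so we may take $\omega>0$.

Let $\kappa$ and $\kappa_c$ be the surface gravities of the two horizons, and let $\Omega=\Xi a/(r_+^2+a^2)-\Omega_c$. We put

$$
\alpha_+=\frac{2\pi K(r_+)}{\Delta_r'(r_+)}=\frac{\pi(\omega-m\Omega)}{\kappa},\qquad \alpha_c=-\frac{2\pi K(r_c)}{\Delta_r'(r_c)}=\frac{\pi\omega}{\kappa_c}.
$$

The Frobenius solutions $\Phi_{\rm out},\Phi_{\rm in}$ at $r_+$ have exponents $\pm(s/2+i\alpha_+/2\pi)$. The solutions $\Phi_{\rm up},\Phi_{\rm down}$ at $r_c$ have exponents $\pm(s/2-i\alpha_c/2\pi)$. Complex conjugation turns Eq. (2) into the equation for $-s$. Hence the usual definition of $T$ through the conserved current [10, 5] can be written with Wronskians as

$$
1-T=\frac{W(\Phi_{\rm in},\Phi_{\rm down})\,W(\Phi_{\rm out},\Phi_{\rm up})}{W(\Phi_{\rm in},\Phi_{\rm up})\,W(\Phi_{\rm out},\Phi_{\rm down})}, \tag{4}
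$$

extended by continuity to $\omega=m\Omega$. This is symmetric in the two horizons. So $T$ is also the probability that a wave leaving the hole is absorbed by the de Sitter horizon.

We compare with the asymptotically flat Kerr hole that has the same $\kappa$ and $\Omega$, and we mark its quantities by a subscript $0$. It has the same $\alpha_+$, and its parameters are $M_0=1+O(\epsilon^2)$ and $a_0=a+O(\epsilon^2)$. We need three properties of the angular eigenvalue:

$$
\begin{gathered}
\mu_0=l(l+1)+\frac{1-s^2}{3}-2a_0m\omega\Big[1+\frac{s^2}{l(l+1)}\Big]+O(\omega^2),\\
\mu_0=O(1+\omega),\qquad \mu-\mu_0=O\big(\epsilon^2(1+\omega)^2\big).
\end{gathered} \tag{5}
$$

The first is first-order perturbation theory with $\langle v\rangle=-ms/l(l+1)$. The other two follow from the min-max principle. The Kerr potential in Eq. (3) is bounded below by $-C(1+\omega)$, and trial functions supported where $1-v\sim1/\omega$ give the matching upper bound. Also $k+sG'/2=-\Xi(m+sv)+(a\omega+O(\epsilon^2))(1-v^2)$. The two quadratic forms therefore differ by at most $C\epsilon^2$ times the form for $a=0$, plus $C\epsilon^2(1+\omega)^2\|Z\|^2$.

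We next choose a convenient radial variable. Equation (2) can be rearranged as

$$
\Delta_r\Phi''+\Delta_r'\Phi'+\tfrac16\Delta_r''\Phi+\frac{K^2+is(2\Delta_rK'-K\Delta_r')+\frac{s^2}{12}(4\Delta_r\Delta_r''-3\Delta_r'^2)}{\Delta_r}\Phi=\mu\Phi .
$$

The differential expressions here are transvectants of binary forms $\Delta_r,K,\Phi$ of degrees $4,2,-1$. The equation therefore keeps its shape under real Möbius maps. It also does so when $\Delta_r,K,\mu$ are multiplied by a common constant.

Let $d_0=(M_0^2-a_0^2)^{1/2}$. An affine map sends $r_\pm$ to $x=\pm1$. The remaining quadratic factor of $\Delta_r$ becomes $k_0+k_1x+k_2x^2$, with $k_0-1$ and $k_1$ of order $\epsilon^2$ and $k_2=-d_0^2\epsilon^2(1+O(\epsilon^2))$. A further map $x\to(x+t)/(1+tx)$ with $t=O(\epsilon^2)$ removes $k_1$ and changes $k_2$ by $O(\epsilon^4)$. Thus Eq. (2) holds in the variable $x$ with

$$
\Delta_r\to(x^2-1)(1-\eta^2x^2),\qquad K\to w(x^2-1)+(1-\eta^2)\beta x+c(1-\eta^2x^2), \tag{6}
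$$

and with $\mu$ rescaled by a factor $1+O(\epsilon^2)$. The horizons are at $x=1$ and $x=1/\eta$, and

$$
\alpha_+=\pi(c+\beta),\qquad \alpha_c=\pi(A+\beta),\qquad A\equiv w/\eta . \tag{7}
$$

The Kerr equation is the case $\eta=0$, with $w_0=d_0\omega$, $\beta_0=2M_0\omega$ and $c_0=(2M_0^2\omega-a_0m)/d_0$.

The parameters $w,\beta,c$ are affine in $\omega$, with coefficients within $O(\epsilon^2)$ of the Kerr ones. At $\omega=0$, Eq. (7) gives $w=-\eta\beta=O(\epsilon^3)$. Consequently

$$
\eta=d_0\epsilon\,(1+O(\epsilon^2)),\qquad w-w_0=O(\epsilon^2(\epsilon+\omega)),\qquad \beta-\beta_0,\ c-c_0=O(\epsilon^2(1+\omega)). \tag{8}
$$

Now we put

$$
x=iy,\qquad y=\frac{\tan\eta z}{\eta},\qquad u=\frac1y,\qquad \psi=(1+y^2)^{1/2}\Phi,\qquad b=s-i\beta .
$$

From here on a prime means $d/dz=-(u^2+\eta^2)\,d/du$. Substitution gives an equation with period $\pi/\eta$ in $z$:

$$
\psi''=V\psi,\qquad V=(w+bu)^2+(u^2+\eta^2)\big(H(u)-b^2\big), \tag{9}
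$$

$$
\begin{gathered}
H=\frac{\lambda-2wbu}{1+u^2}+(1-\eta^2)\frac{(c^2-\bar b^2+1)u^2+2c\bar b\,u}{(1+u^2)^2},\\
\lambda=\mu-2cw-\beta^2-\frac{1-s^2}{3}+\eta^2\Big[c^2-2is\beta+\frac23(1-s^2)\Big].
\end{gathered} \tag{10}
$$

Let $D$ be the trace of the transfer matrix of Eq. (9) over one period. On the Riemann sphere the imaginary axis is a loop around both horizons. The function $x\Phi$ is regular at infinity, while $(1+y^2)^{1/2}/y$ changes sign once along the loop. Hence $D=-{\rm Tr}\,\mathsf M_+\mathsf M_c$, where $\mathsf M_+$ and $\mathsf M_c$ are the monodromies of $\Phi$ at the two horizons.

The relation between such a trace and scattering is known [7], and we derive the form that we need. The eigenvalue of $\mathsf M_+$ on $\Phi_{\rm out}$ is $e^{i\pi s-\alpha_+}$, that of $\mathsf M_c$ on $\Phi_{\rm up}$ is $e^{i\pi s+\alpha_c}$, and the other eigenvalues are the inverses. By Eq. (4) the spectral projections obey

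$$
{\rm Tr}\,\Pi_{\rm out}\Pi_{\rm up}={\rm Tr}\,\Pi_{\rm in}\Pi_{\rm down}=\frac1T,\qquad {\rm Tr}\,\Pi_{\rm in}\Pi_{\rm up}={\rm Tr}\,\Pi_{\rm out}\Pi_{\rm down}=1-\frac1T .
$$

Expanding the trace gives

$$
T=\frac{(e^{\alpha_c}-\sigma e^{-\alpha_c})(e^{\alpha_+}-\sigma e^{-\alpha_+})}{2\cosh(\alpha_c+\alpha_+)+D}. \tag{11}
$$

For Kerr, the solutions $Y=(x^2-1)^{1/2}\Phi$ behave at infinity as $Y_{\rm up}\sim e^{iw_0x}x^{-b_0}$ and $Y_{\rm down}\sim e^{-iw_0x}x^{b_0}$. We continue them to the upper and the lower imaginary axis respectively. There they become $e^{-i\pi b_0/2}Y_\pm$, where

$$
Y_+\sim e^{-w_0y}y^{-b_0}\quad(y\to+\infty),\qquad Y_-\sim e^{w_0y}|y|^{b_0}\quad(y\to-\infty).
$$

We define $D_0=(Y_+Y_-'-Y_+'Y_-)/2w_0$. The two continuations reach $x=0$ on opposite sides of $x=1$, and the monodromy of $Y$ there is $-\mathsf M_+$. So their Wronskian is $-{\rm Tr}(\mathsf M_+\Pi_{\rm up})$ times its value $-2iw_0$ on $x>1$. This means ${\rm Tr}(\mathsf M_+\Pi_{\rm up})=-e^{-i\pi b_0}D_0$, and therefore

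$$
T_0=\frac{e^{\alpha_+}-\sigma e^{-\alpha_+}}{E},\qquad E=e^{\alpha_+}-e^{i\pi s}\,{\rm Tr}(\mathsf M_+\Pi_{\rm up})=e^{\alpha_+}+e^{-\pi\beta_0}D_0 . \tag{12}
$$

We use one published theorem, the mode stability of Kerr on the real axis [11]. It states that for $|a|<M$, any $s\in\frac12\mathbb Z$ and real $\omega\ne0$, no nonzero solution is both outgoing at infinity and of the form $\Phi=(r-r_+)^{-s/2-i\alpha_+/2\pi}\times(\text{smooth})$ at the horizon.

This theorem implies $E\neq0$ for all $\omega>0$. Unless $\sigma=1$ and $\alpha_+=0$, the equation $E=0$ would make a Wronskian in the denominator of Eq. (4) vanish. That would give a forbidden mode of spin $s$ or $-s$.

In the remaining case $e^{i\pi s}\mathsf M_+=1+\mathsf N$ with $\mathsf N$ nilpotent, and $E=0$ means $W(\mathsf N\Phi_{\rm up},\Phi_{\rm down})=0$. If $\mathsf N\Phi_{\rm up}=0$, then $\Phi_{\rm up}$ has no logarithm and is a mode of spin $s$. Otherwise $\mathsf N\ne0$ and $\mathsf N\Phi_{\rm down}=0$. Then $\Phi_{\rm down}$ has the larger exponent $s/2$, and its conjugate is a mode of spin $-s$.

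It remains to compare $D$ with $D_0$. We choose a small $u_1>0$ and cut the period into an outer arc, on which $u$ decreases from $u_1$ to $-u_1$, and the complementary inner arc. Let $q$ and $\tilde q$ be two solutions of $q'+q^2=V$ on the outer arc. Let $\psi_1,\psi_2$ solve Eq. (9) on the inner arc, starting from the value $1$ with slopes $q(-u_1)$ and $\tilde q(-u_1)$. Taking the trace in the basis defined by $q$ and $\tilde q$, we find

$$
D=NX+\frac{\tilde X}{N},\quad N=\exp\int_{\rm outer}q\,dz,\quad X=\frac{(\psi_1'-\tilde q\psi_1)(u_1)}{(q-\tilde q)(u_1)},\quad \tilde X=\frac{(q\psi_2-\psi_2')(u_1)}{(q-\tilde q)(-u_1)}. \tag{13}
$$

We shall integrate $q$ forward from $u_1$ and $\tilde q$ backward from $-u_1$. The substitution $(z,u,b)\to(-z,-u,-b)$ preserves the form of Eq. (9), so every estimate of $q$ below also applies to $-\tilde q$.

Our tool is the following comparison principle. Suppose that $e'+\Theta e=S$ and that $B'+({\rm Re}\,\Theta)B\ge|S|$. Then the bound $|e|\le B$, once valid, persists as $z$ increases. We call $B$ a barrier.

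For $\eta=0$ the outer arc consists of two half-lines, which meet at $u=0$. On the negative half-line we take for $q_0$ the limit of solutions started further and further to the left, which is $Y_-'/Y_-$. The barrier estimates hold there without an initial condition, because ${\rm Re}\,\Theta$ is bounded below by a multiple of $w_0>0$. Kerr and Kerr–de Sitter quantities are always compared at equal $u$.

We first treat $\omega\ge\omega_1$, where $\omega_1>0$ is any fixed number. On $|u|\le\frac12$, Eqs. (5), (8) and (10) show that $H$ and $dH/du$ are $O(\omega^2)$, and that $H-H_0=O(\epsilon^2\omega^2)$. We write $q=w+bu+(u^2+\eta^2)p$ with $p(u_1)=0$. Then

$$
p'+\big[2w+2(b-1)u+(u^2+\eta^2)p\big]\,p=H-b^2+b . \tag{14}
$$

For small $u_1$ and $\epsilon$, a disc $|p|\le C_1\omega$ with $C_1$ independent of $u_1$ is invariant, since the bracket has real part at least $w$ on it.

In the Kerr case, the function $e=p_0-(H_0-b_0^2+b_0)/(2w_0+2(b_0-1)u)$ obeys

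$$
e'+[2w_0+2(b_0-1)u]\,e=O(\omega^2u^2).
$$

The barrier $C\omega u^2$ applies, and Eq. (14) then gives $dp_0/du=O(\omega^2)$. Subtracting the two versions of Eq. (14) now yields

$$
(p-p_0)'+\big[2w+2(b-1)u+(u^2+\eta^2)(p+p_0)\big](p-p_0)=O(\epsilon^2\omega^2).
$$

Hence $p-p_0=O(\epsilon^2\omega)$. With $z_1=\eta^{-1}\arctan(\eta/u_1)$ we have

$$
N=\exp\Big[\pi A-2wz_1+\int_{-u_1}^{u_1}p\,du\Big],\qquad D_0=X_0\exp\Big[-\frac{2w_0}{u_1}+\int_{-u_1}^{u_1}p_0\,du\Big]. \tag{15}
$$

To obtain the second formula, integrate $q_0=Y_-'/Y_-$ from $y=-\infty$ to $-1/u_1$, cross the inner arc, and evaluate the Wronskian at $y=+\infty$. Here one uses $\tilde q_0=Y_+'/Y_+$ on the positive half-line.

For bounded $\omega$, regular dependence on parameters on the inner arc gives $X-X_0=O(\epsilon^2)$. For large $\omega$ we have $V=\mathcal K^2+O(\omega+\epsilon^2\omega^2)$ on that arc, where $\mathcal K=K(iy)/(1+y^2)$. The modulus $|\mathcal K|$ is comparable to $\omega$ there, because $K_0/w_0\to(M_0^2+a_0^2)/d_0^2-y^2+2iM_0y/d_0$, which has no real zero. Moreover

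$$
\int_{\rm inner}|{\rm Re}\,\mathcal K|\,dz\le2wz_1+\pi|c| .
$$

Gronwall's inequality for $\psi\pm\psi'/\mathcal K$ bounds $X$ and $\tilde X$ by $C\exp(2wz_1+\pi|c|+C\epsilon^2\omega)$. Duhamel's formula bounds $X-X_0$ by the same expression times $\epsilon^2\omega$.

We now take $u_1$, and then $\epsilon$, small enough. Since $A$ is of order $\omega/\epsilon$, the term $\tilde X/N$ is exponentially small, and Eqs. (13) and (15) give

$$
|D_0|+\epsilon^{-2}\,\big|e^{-\pi A}D-D_0\big|\le Ce^{\pi|c_0|+\omega}\le Ce^{\alpha_++\pi\beta_0-2\omega}. \tag{16}
$$

In particular $e^{-\alpha_+}E\to1$ as $\omega\to\infty$. Since $E$ is continuous and nonzero, $|E|\ge C^{-1}e^{\alpha_+}$ for all $\omega\ge\omega_1$. Inserting Eq. (16) into Eq. (11), we conclude that

$$
T=T_0\,[1+O(\epsilon^2)]\qquad(\omega\ge\omega_1). \tag{17}
$$

We turn to $\omega\le\omega_1$ with $\omega_1$ small, where the factor $\Delta_l$ arises. The cut $u_1$ is chosen afresh, and $\omega_1$ and $\epsilon$ are taken small after it. We introduce

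$$
\rho=(w^2+\eta^2)^{1/2},\qquad \nu=(u^2+\rho^2)^{1/2},\qquad \nu_0=(u^2+w_0^2)^{1/2}.
$$

By Eq. (8), $\rho$ is comparable to $\epsilon+\omega$. Equations (5) and (10) give

$$
H_0=l(l+1)(1+2\tau u)+2s\tau w_0+O(\nu_0^2),\qquad \tau=-\frac{a_0ms}{d_0\,l(l+1)} .
$$

Both first-order terms can be removed at once by translating $z$ by $\eta^{-1}\arctan\eta\tau$. This leaves $D$ unchanged. It preserves the form of Eq. (9), with $H$ replaced by

$$
\frac{1+\eta^2\tau^2}{(1+\tau u)^2}\,H\Big(\frac{u-\eta^2\tau}{1+\tau u}\Big)-\frac{2wb\tau}{1+\tau u}.
$$

We keep the same letters for the translated quantities. Then

$$
H=l(l+1)+h,\qquad h_0=O(\nu_0^2),\qquad h-h_0=O(\eta^2). \tag{18}
$$

If $h$ is dropped, Eq. (9) becomes the hypergeometric equation of Ref. [3], with the spin replaced by the complex number $b$. Its solution that behaves as $z^{l+1}$ at $z=0$ is

$$
f=\Big(\frac{\sin\eta z}{\eta}\Big)^{l+1}e^{[i(l+1+b)-A]\eta z}\,F\big(l+1+iA,\ l+1+b;\ 2l+2;\ 1-e^{2i\eta z}\big). \tag{19}
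$$

Let $g$ be the solution that behaves as $(\pi/\eta-z)^{l+1}$ at the other end of the period. As $z$ runs over the period, the argument of $F$ crosses the cut $(1,\infty)$ once, from below. The standard formula for the jump across the cut (Eq. 15.2.3 of Ref. [12]) gives the coefficient of $(\pi/\eta-z)^{-l}$ in $f$, and hence

$$
f'g-fg'=\frac{2^{-2l-1}\,\Gamma(2l+2)^2}{\Gamma(l+1+b)\,\Gamma(l+1-b)}\cdot\frac1J,\qquad J=\frac{\eta^{2l+1}}{2\pi}\,|\Gamma(l+1+iA)|^2 . \tag{20}
$$

No continuation in $l$ is involved. For $A>0$ we have

$$
J=\frac{w^{2l+1}\,\Delta_l(A)}{e^{\pi A}-\sigma e^{-\pi A}} . \tag{21}
$$

We choose the initial values $q(u_1)=f'/f$ and $\tilde q(-u_1)=g'/g$, and we write $\tilde q_*=g'/g$ on the whole outer arc. The values of $f,f'$ at $u_1$ and of $g,g'$ at $-u_1$ are analytic in $\eta^2,w,b$. They therefore differ from their Kerr values by $O(\eta^2)$. Also $q(u_1)=(l+1)u_1+O(\rho)$.

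The main step is to show that, on the outer arc and for some $\gamma>0$,

$$
\gamma\nu\le{\rm Re}\,q\le|q|\le C\nu,\qquad |q-q_0|\le C\eta^2/\nu , \tag{22}
$$

and that $q_0$ satisfies the first of these bounds with $\nu_0$ in place of $\nu$. The argument uses only Eqs. (8) and (18) and the initial data, so it applies to $-\tilde q$ and $-\tilde q_*$ as well.

To prove the first bound we note that

$$
V=(w+su)^2+\big(l(l+1)-s^2\big)(u^2+\eta^2)+O\big((u_1+\rho)\nu^2\big).
$$

Since $l(l+1)-s^2\ge l>0$, the ratio $V/\nu^2$ stays close to a fixed compact interval of the positive axis. The function $\zeta=q/\nu$ obeys

$$
\frac{\zeta'}{\nu}=\frac V{\nu^2}-\zeta^2-\frac{\nu'}{\nu^2}\,\zeta,\qquad |\nu'|\le\nu^2 .
$$

Consider the trapezoid $\gamma\le{\rm Re}\,\zeta\le C$, $|{\rm Im}\,\zeta|\le\frac12{\rm Re}\,\zeta$. For small $\gamma$ and large $C$ the flow points inward on its vertical sides. On the slanted sides the last term is tangent and the first two point inward. The trapezoid is therefore invariant, which proves the first bound. The same argument applies when $\eta=0$.

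Next we show that $dq_0/du=(q_0^2-V_0)/u^2$ is bounded. This is immediate when $|u|$ exceeds a small fixed multiple of $w_0$. For smaller $|u|$, the function $e=q_0-w_0-b_0u$ satisfies

$$
e'+(q_0+w_0+b_0u)\,e=u^2(H_0-b_0^2+b_0).
$$

The barrier $Cu^2/w_0$ applies, and it gives $q_0^2-V_0=O(u^2)$.

For $u\le-\rho$ we need more detail. There $e=q+lu$ satisfies $e'+(q+l|u|)e=O(\rho|u|+u^4)$. The barrier $C(\rho+u^2)$, which increases along the flow, applies to this equation and to its Kerr version. Thus

$$
q,\ q_0=l|u|+O(\rho+u^2),\qquad \frac{dq_0}{du}=-l+O\Big(\frac\rho{|u|}+|u|\Big)\qquad(u\le-\rho). \tag{23}
$$

The difference $\delta=q-q_0$ obeys

$$
\delta'+(q+q_0)\,\delta=S,\qquad S=V-V_0+\eta^2\frac{dq_0}{du}=\eta^2\Big(H-b^2+\frac{dq_0}{du}+O(\nu^2)\Big)=O(\eta^2). \tag{24}
$$

The barriers $C\eta^2/\nu$ for $u\ge0$ and $C\eta^2/\rho$ for $-\rho\le u\le0$ prove the second bound of Eq. (22) for $u\ge-\rho$.

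For $u\le-\rho$, Eq. (23) gives $(q+q_0)/(u^2+\eta^2)=2l/|u|+O(\rho/u^2+1)$, and the remainder has a bounded integral. Integrating Eq. (24), we obtain

$$
|\delta(u)|\le C\Big(\frac\rho{|u|}\Big)^{2l}\frac{\eta^2}{\rho}+\frac{C}{|u|^{2l}}\int_\rho^{|u|}t^{2l-2}\,|S(-t)|\,dt . \tag{25}
$$

For $l\ge1$ this is $O(\eta^2/|u|)$. For $l=\frac12$ we use the sharper form $S=\eta^2[\,l^2-s^2+O(\rho/|u|+|u|)]$, which follows from Eq. (23). In this case $s=l$, so the constant term vanishes and the same bound results. This completes the proof of Eq. (22).

We can now evaluate $N$. If $\psi'/\psi=q$, then $(\psi'g-\psi g')'=(u^2+\eta^2)h\,\psi g$. Dividing by $\psi g\,(q-\tilde q_*)$ and integrating over the outer arc gives the exact formula

$$
N=\frac{(f'g-fg')\,e^{I}}{f(u_1)\,g(-u_1)\,(q-\tilde q_*)(-u_1)},\qquad I=\int_{-u_1}^{u_1}\frac{h\,du}{q-\tilde q_*}. \tag{26}
$$

By Eqs. (18) and (22), $I_0$ is bounded and

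$$
|I-I_0|\le C\int_{-u_1}^{u_1}\Big(\frac{\eta^2}{\nu}+\frac{\nu_0^2}{\nu\,\nu_0}\,\frac{\eta^2}{\nu}\Big)du\le C\eta^2\ln\frac1\rho . \tag{27}
$$

On the inner arc, regular dependence on parameters gives $X-X_0=O(\eta^2)$ and $\tilde X=O(1)$. We also need $X_0$ to stay away from zero. At $\eta=\omega=0$, in the untranslated variable,

$$
V=\frac{(c+sy)^2+\big(l(l+1)-s^2\big)(1+y^2)+1}{(1+y^2)^2}>0 .
$$

Hence ${\rm Re}\,V>0$ on the inner arc for small $\rho$, and ${\rm Re}\,\bar\psi_1\psi_1'$ increases along it. At its end we have ${\rm Re}\,\bar\psi_1(\psi_1'-\tilde q\psi_1)\ge{\rm Re}\,q(-u_1)\ge\gamma u_1$. Since $\psi_1$ is bounded, this bounds $|X|$ and $|X_0|$ from below.

Finally, $|JN|$ is bounded above and below by Eqs. (20) and (26), so $J/N=O(J^2)=O(\eta^{4l+2})$. Equation (13) becomes

$$
JD=\mathcal F(\omega)+O\Big(\eta^2\ln\frac1\rho\Big),\qquad C^{-1}\le|\mathcal F|\le C, \tag{28}
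$$

where $\mathcal F$ is built from Kerr quantities alone.

To identify $\mathcal F$, fix $\omega>0$ and let $\eta\to0$ with $w,\beta,c,\mu$ held at their Kerr values. Equations (16) and (28) both apply to this family. We have $e^{-\pi A}D\to D_0$ and $e^{\pi A}J\to w_0^{2l+1}$, so that

$$
\mathcal F=w_0^{2l+1}D_0 . \tag{29}
$$

The other term in the denominator of Eq. (11) satisfies

$$
2J\cosh(\alpha_c+\alpha_+)=w_0^{2l+1}e^{\alpha_++\pi\beta_0}+O(\eta^2). \tag{30}
$$

Indeed, for $A\ge1$ Eq. (21) gives a relative error $O(\eta^2/w^2)$, and $2l+1\ge2$. For $A\le1$ both sides are $O(\eta^{2l+1})$. Adding Eqs. (28) and (30) and using Eq. (12), we get

$$
J\,[2\cosh(\alpha_c+\alpha_+)+D]=w_0^{2l+1}e^{\pi\beta_0}E\,\Big[1+O\Big(\eta^2\ln\frac1\rho\Big)\Big]. \tag{31}
$$

The error is relative because $w_0^{2l+1}e^{\pi\beta_0}E=\mathcal F+O(\omega^{2l+1})$ is bounded away from zero. Therefore

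$$
T=T_0\,(1-\sigma e^{-2\alpha_c})\,\frac{e^{\pi A}J}{w_0^{2l+1}}\,\Big[1+O\Big(\eta^2\ln\frac1\rho\Big)\Big]. \tag{32}
$$

We now return to physical variables. Equation (8) and the expansion $r_c=L-M+O(M^2/L)$ give

$$
A=L\omega+O(\epsilon^2(1+L\omega)),\qquad \eta=\frac{w_0}{L\omega}\,(1+O(\epsilon^2)),\qquad \kappa_c^{-1}=(L+2M)(1+O(\epsilon^2)). \tag{33}
$$

The logarithmic derivative of $e^{\pi A}|\Gamma(l+1+iA)|^2$ is $O(1/(1+|A|))$ for $A\ge-1$. That of $1-\sigma e^{-2\alpha_c}$ is $O(1/\alpha_c)$. Substituting the leading terms of Eq. (33) thus costs only a factor $1+O(\epsilon^2)$.

Combining Eqs. (17), (21) and (32), we reach our result. *For every spin, every $l>0$ and every $\chi<1$ there is an $\epsilon_1>0$ such that, for $|a|\le\chi M$, $\epsilon=M/L\le\epsilon_1$ and all real $\omega\neq0$,*

$$
\boxed{\;T=T_0\;\Delta_l(L\omega)\;\frac{1-\sigma e^{-2\pi(L+2M)|\omega|}}{1-\sigma e^{-2\pi L|\omega|}}\,\Big[1+O\Big(\epsilon^2\ln\Big(2+\frac1{\epsilon+M|\omega|}\Big)\Big)\Big].\;} \tag{34}
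$$

*Here $T_0$ is the exact absorption probability of the Kerr hole with the same $\kappa$ and $\Omega$, and $\sigma=+1$ for bosons and $-1$ for fermions. The implied constant depends only on $l$ and $\chi$.* In the range of Eq. (17) the two explicit multipliers are $1+O(\epsilon^2)$, so the formula holds there too.

The multipliers in Eq. (34) contain none of $s$, $m$ and $a$. This is the universality seen in Ref. [3], although $\Delta_l$ enters linearly and not through $4\Delta_l/(1+\Delta_l)^2$. The ratio of thermal factors is $1+O(\epsilon)$, and it accounts for the whole correction of first order in $M/L$. Because the error is relative, the formula stays accurate where $T$ is small, including at the superradiant threshold.

When $M\omega$ is also small, Eq. (34) shows that Page's leading-order formulas for $T_0$ [13] carry over to de Sitter space by a single substitution, whatever the value of $L\omega$:

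$$
\omega^{2l+1}\to\omega\prod_{n=1}^{l}\Big(\omega^2+\frac{n^2}{L^2}\Big)\ \ \text{(bosons)},\qquad \omega^{2l+1}\to\prod_{n=1}^{l+1/2}\Big(\omega^2+\frac{(n-\frac12)^2}{L^2}\Big)\ \ \text{(fermions)}.
$$

This agrees with the $\omega^2$ behaviour of nonminimally coupled scalars [8] and with the nonzero low-frequency limit for Dirac fields [9]. Hubble corrections of the same kind appear in the radiation of point multipoles [14]. The Gamma functions of Eq. (20) also occur, with an implicitly defined angular momentum, in the series of Ref. [5], whose Kerr limit at fixed frequency was noted there. To our knowledge, the factorization (34) and an error bound uniform in the frequency have not been given before.

The case $s=\frac12$, $a=0$, $\omega\to0$ provides an independent check. There the solutions of Eq. (2) are $\Delta_r^{-1/4}\exp[\pm(l+\frac12)\int dr/\sqrt{\Delta_r}]$, and Eq. (4) gives

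$$
T={\rm sech}^2\big[(l+\tfrac12)\,\mathcal I\big],\qquad \mathcal I=\int_{r_+}^{r_c}\frac{dr}{\sqrt{\Delta_r}}=\frac{2\,{\bf K}(k)}{\sqrt{2(e_1-e_3)}},\qquad k^2=\frac{e_1-e_2}{e_1-e_3}.
$$

Here ${\bf K}$ is the complete elliptic integral, and $e_1>e_2>e_3$ are the roots of $e^2-2e^3=\epsilon^2$:

$$
e_1=\tfrac12-2\epsilon^2+O(\epsilon^4),\qquad e_{2,3}=\pm\epsilon+\epsilon^2+O(\epsilon^3).
$$

Expanding at $k=1$ gives $\mathcal I=(1+\frac{15}4\epsilon^2)\ln(4/\epsilon)+O(\epsilon^2)$, so that

$$
T=4\Big(\frac\epsilon4\Big)^{2l+1}\Big[1-\frac{15}{4}(2l+1)\,\epsilon^2\ln\frac1\epsilon+O(\epsilon^2)\Big].
$$

The prefactor is what Eq. (34) gives with Page's $T_0$, and there is no term of order $\epsilon$, as predicted. In this limit the explicit part of Eq. (34) is a constant times $(M_0/L)^{2l+1}$ and contains no logarithm. The order of the error in Eq. (34) is therefore optimal.

Our proof uses $l(l+1)>s^2$, so it covers every mode of every field with spin but not the scalar mode $l=0$. Scalars are conformally coupled throughout. We have not controlled the constant in Eq. (34) as $l\to\infty$ or $|a|\to M$, and these limits remain open.
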